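# Exact Prefactor of the Branching Length of Waves in Random Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a weak, smooth random potential of strength $\epsilon$ and correlation length $\ell_c$, the scintillation index is observed to peak at a distance proportional to $\ell_c\epsilon^{-2/3}$. We derive this law and its prefactor from the white-noise paraxial wave equation. At short wavelengths the scintillation index equals a universal curve times a large logarithm, up to a bounded error. The curve is given in closed form by the spectrum of the pure quartic oscillator. For Gaussian correlations the prefactor is $0.903$ for a plane wave and $2.14$ for the first peak of a point source. The point-source curve has a second peak of nearly the same height.

---

A wave crossing a weak random medium that is smooth on the scale of the wavelength collects into narrow, intense branches. This has been seen for electrons, microwaves and light [1]. The branches begin at random caustics, and ray theory places the first caustics at distances of order $\ell_c\epsilon^{-2/3}$ [2,3].

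Barkhofen *et al.* [4] found in simulations and microwave experiments that the scintillation index $\sigma_I^2=\langle I^2\rangle/\langle I\rangle^2-1$ peaks at

$$x^{\rm peak}=\alpha\,\ell_c\,\epsilon^{-2/3}.\tag{1}$$

They motivated the exponent by the ray picture and adjusted $\alpha$ to the data. Garnier, Picozzi and Torres [5] described $\sigma_I^2$ by a fourth-moment equation with one parameter. Solving it numerically, they found that the peak position also depends on this parameter. When diffraction is appreciable the peak can almost disappear [5,6]. It has long been known that caustics make $\langle I^2\rangle$ grow logarithmically at short wavelengths [7], and approximate solutions exist for extended media [8]. To our knowledge, neither the exact limiting curve nor the limiting value of $\alpha$ has been obtained. In this Letter we first prove a limit law for $\sigma_I^2$. We then compute the limiting curve and locate its peaks.

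Our model is the paraxial form $2ik\partial_x\psi+\partial_y^2\psi=V\psi$ of the equation $(-\Delta+V)\Psi=k^2\Psi$, with $\epsilon=\sigma_V/k^2$. We use the standard white-noise approximation [5,9], in which $V$ is Gaussian and $\delta$-correlated in $x$ with transverse covariance $\gamma(y)=\int\langle V(0,0)V(x,y)\rangle dx$. We assume only that $\gamma$ is a nonzero Schwartz function. Define

$$x_0=\left[\frac{4k^4}{\gamma''''(0)}\right]^{1/3},\qquad h=\frac{x_0}{k\ell_c^2}.\tag{2}$$

For the correlation function $\sigma_V^2e^{-r^2/\ell_c^2}$ this gives $x_0=(3\sqrt\pi)^{-1/3}\ell_c\epsilon^{-2/3}=0.5729\,\ell_c\epsilon^{-2/3}$. The short-wavelength limit is $h\to0$.

Put $t=x/x_0$ and measure $y$ in units of $\ell_c$. The incident wave is $\exp(iby^2/2h)$. It is a plane wave for $b=0$. For $b>0$ it comes from a point source at a distance $x_0/b$ in front of the medium. The mean intensity is $1/a(t)$, where $a(t)=1+bt$. The width $J$ of a ray tube obeys $J''=\dot BJ$ with unit white noise $\dot B$, $J(0)=1$ and $J'(0)=b$. Let $\rho_b(t)$ be the probability density of $J(t)$ at zero, and set

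$$\Phi_b(t)=2a(t)\rho_b(t).\tag{3}$$

This curve does not depend on $\gamma$.

Our first result is the limit law. Fix $b\ge0$ and $T<\infty$. For all $t\le T$ and $h\le1/4$,

$$\left|\sigma_I^2(t)-\Phi_b(t)\ln(1/h)\right|\le C.\tag{4}$$

Here and below $C$ and $c$ are positive constants depending only on $b$, $T$ and the shape of $\gamma$. The transverse power spectrum $\Sigma$ of $I/\langle I\rangle-1$, normalized by $\sigma_I^2=\int\Sigma\,d\kappa$, satisfies

$$\big|\,2|\kappa|\Sigma(t,\kappa)-\Phi_b(t)\big|\le C\left(h|\kappa|+|\kappa|^{-1}\right)^{2/3},\qquad 2\le|\kappa|\le 1/h.\tag{5}$$

Our second result is the closed form. Let $E_0<E_1<\dots$ be the eigenvalues of $\frac12(-d^2/dR^2+R^4)$. Let $f_+$ and $f$ be the probability densities on $t>0$ with Laplace transforms

$$\hat f_+(\lambda)=\prod_{n\ \rm even}\frac{E_n}{E_n+\lambda},\qquad \hat f(\lambda)=\prod_{n\ge0}\frac{E_n}{E_n+\lambda}.\tag{6}$$

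With $*$ denoting convolution, the plane-wave curve and the point-source curve $\Phi_\infty=\lim_{b\to\infty}\Phi_b$ are

$$\Phi_0=\frac{\Gamma(1/6)}{6^{1/3}\sqrt\pi}\sum_{j\ge0}2^{-j}f_+*f^{*j},\qquad \Phi_\infty=t\sum_{j\ge0}2^{-j}f^{*(j+1)}.\tag{7}$$

Our third result locates the peaks. The curve $\Phi_0$ has a unique global maximum at $t_{\rm pl}$, of height $0.640$. The first maximum of $\Phi_\infty$ is at $t_{\rm pt}$ and has height $1.03$. Both are nondegenerate, and

$$1.575<t_{\rm pl}<1.578,\qquad 3.71<t_{\rm pt}<3.75.\tag{8}$$

Moreover, $\Phi_\infty$ has another maximum beyond $t=4.6$, of height above $0.97$.

It follows from (4) that, for a plane wave and any $T\ge2$, every maximizer of $\sigma_I^2$ on $[0,T]$ equals $t_{\rm pl}+O([\ln(1/h)]^{-1/2})$. Likewise the maximizers on $[0,3.75]$ tend to $t_{\rm pt}$ when first $h\to0$ and then $b\to\infty$. For Gaussian correlations this is the law (1) with

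$$\alpha_{\rm pl}=0.903\pm0.002,\qquad \alpha_{\rm pt}=2.14\pm0.02.\tag{9}$$

We now prove (4) and (5). Write $\gamma(\ell_cy)=\ell_c^4\gamma''''(0)\,\tilde\gamma(y)$ with $\tilde\gamma(y)=\int\mu(q)\cos(qy)\,dq$. Then $\mu$ is even and nonnegative, and $\int q^4\mu\,dq=1$. For $v=hw$ let

$$M(t,u,w)=a(t)\left\langle\psi(\tfrac{u+v}2)\,\psi(-\tfrac{u+v}2)\,\bar\psi(\tfrac{u-v}2)\,\bar\psi(\tfrac{v-u}2)\right\rangle .$$

The standard fourth-moment equation [5,9] reads

$$\partial_tM=i\partial_u\partial_wM-h^{-2}U(u,hw)M,\qquad M|_{t=0}=e^{ibuw},\tag{10}$$

$$U(u,v)=2\int(1-\cos qu)(1-\cos qv)\,\mu(q)\,dq .$$

(For $b>0$ the other two coordinates of the general moment separate into a quadratic phase and the factor $1/a$.) The normalized intensity correlation is $aM(t,0,w)$.

Writing $M=\int e^{-ipw}m_t(u,dp)$ turns (10) into $\partial_tm=Lm$, where

$$L\varphi=p\,\partial_u\varphi+\frac2{h^2}\int(1-\cos qu)\,[\varphi(u,p+hq)-\varphi(u,p)]\,\mu(q)\,dq.\tag{11}$$

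This operator generates a Markov jump process $z=(u,p)$, so its semigroup $P_\tau$ preserves positivity. We compare it with the semigroup $P^0_\tau$ of $L^0=p\,\partial_u+\frac12u^2\partial_p^2$, which describes the linear process $(J,J')$.

Let $\zeta=(h^2+|z|^2)^{1/2}$. A jump by $hq$ changes $\zeta$ by at most a factor $1+|q|$. Expand the bracket in (11) by Taylor's formula. The first-order term vanishes by symmetry, and $1-\cos qu\le q^2u^2/2$. Hence $L\zeta^{-n}\le C\zeta^{-n}$, and

$$P_\tau\zeta^{-n}\le C\zeta^{-n}\qquad(\tau\le T,\ n=1,2,3).\tag{12}$$

Now expand one order further and use $\int q^2(1-\cos qu)\mu\,dq=u^2/2+O(|u|^3)$. If $|\nabla^n\varphi|\le\zeta^{-1-n}$ for $n\le3$, this gives

$$|(L-L^0)\varphi|\le C\mathcal E,\qquad \mathcal E=1+h\zeta^{-2}.\tag{13}$$

By (12), $P_\tau\mathcal E\le C\mathcal E$.

To treat the singular initial condition we freeze the coefficients along the unperturbed rays, as in Levi's parametrix method. With $a=a(s)$, $\beta=b/a$ and $\theta=a(s')/a(s)\in[c,1]$, put

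$$\bar U(u,v)=\frac1s\int_0^sU(\theta u,\theta v)\,ds',\qquad \tilde M_s=\frac{e^{i\beta uw}}{a}\,e^{-s\bar U(u,hw)/h^2}.$$

Direct substitution shows that $\tilde M_s$ solves (10) up to a source term. In the variables $(u,p)$ this source is

$$r_s=\frac1{2\pi a}\int e^{iKw}\,i\partial_u\partial_w\,e^{-s\bar U(u,hw)/h^2}\,dw,\qquad K=p+\beta u.\tag{14}$$

Since $a\tilde M_s=1$ at $u=0$, Duhamel's formula gives the exact representation

$$\Sigma(t,p/h)=a(t)\,h\int_0^t(P_{t-s}r_s)(0,p)\,ds.\tag{15}$$

For the linear process, $\bar U/h^2$ is replaced by $\frac12\nu u^2w^2$, with $\nu=s^{-1}\int_0^s\theta^4ds'$. The frozen solution $\tilde m_s^0$ is then $1/a$ times the centered Gaussian density in $K$ with variance $s\nu u^2$. Its source is

$$r_s^0=(L^0-\partial_s)\tilde m^0_s=\frac{X(X^2-1)e^{-X^2/2}}{\sqrt{2\pi}\,a|u|},\qquad X=\frac K{u\sqrt{s\nu}}.\tag{16}$$

This function is even, homogeneous of degree $-1$ and smooth for $z\ne0$. It satisfies $|\nabla^nr^0_s|\le Cs^{-n/2}|z|^{-1-n}$.

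Let $\chi$ be a smooth function of $|z|/h$ that vanishes for $|z|\le h$ and equals one for $|z|\ge2h$. We claim that

$$|r_s|\le C(1+\zeta^{-1})(1+|K|)^{-2},\tag{17}$$

$$|r_s-\chi r_s^0|\le Cs^{-1}\mathcal E.\tag{18}$$

To see this, set $d=\min(|u|,1)$, $N=sd^2/h^2$, $G=\bar U/d^2$ and $H=\partial_u\bar U/d$. Then

$$r_s=-\frac{iN}{2\pi ad}\int e^{iKv/h}\,\partial_v\!\left(He^{-NG}\right)dv .$$

The functions $G$ and $H$ are even in $v$ and vanish at $v=0$. Uniformly in $u$ and $s$, they and their $v$-derivatives are bounded, and their derivatives of positive order are bounded in $L^1(dv)$. This follows from

$$U=2\tilde\gamma(0)-2\tilde\gamma(u)-2\tilde\gamma(v)+\tilde\gamma(u+v)+\tilde\gamma(u-v),$$

with Taylor's formula in $u$ when $|u|\le1$. Also $G\ge c\min(v^2,1)$. Indeed, $\mu\ge c$ on some interval of positive $q$. On at least two thirds of that interval $1-\cos qu\ge c\min(u^2,1)$, and the same is true for $v$.

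These properties give $\|\partial_v^{n+1}(He^{-NG})\|_{L^1}\le C(1+N)^{n/2-1}$ for $n\le3$. For $N\le1$ this is immediate. For $N\ge1$ the region $|v|\ge1$ is exponentially small in $N$. On $|v|\le1$ substitute $\xi=\sqrt Nv$. Then $NG$, $NH$ and their $\xi$-derivatives are $O(1+\xi^2)$, while $e^{-NG}\le e^{-c\xi^2}$, and the bound follows. Integration by parts now yields

$$|r_s|\le C\,\frac{\sqrt s}\omega\left(1+\frac{|K|}\omega\right)^{-n},\qquad\omega=(h^2+sd^2)^{1/2}.\tag{19}$$

Since $\omega\le C$ and $\omega+|K|\ge c\sqrt s\min(\zeta,1)$, the case $n=3$ gives (17).

For $|u|\ge1$ or $|z|\le2h$, (18) follows from (17) and $|r_s^0|\le C/|z|$. In the remaining region $\sqrt s|u|+|K|\ge c\sqrt s\,\zeta$. If $N\le1$, then (16) and (19) with $n=2$ bound both $r_s$ and $r^0_s$ by $Cs^{-1/2}h\zeta^{-2}$. If $N\ge1$, expanding the cosines in $U$ gives

$$NG\simeq\tfrac12\nu\xi^2,\qquad NH\simeq\nu\xi^2\,{\rm sgn}\,u .$$

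The errors and their first four $\xi$-derivatives are $O[(u^2+N^{-1})(1+\xi^4)]$. The same integration by parts, applied to the difference, gives

$$|r_s-r_s^0|\le C\,\frac{u^2+N^{-1}}{|u|(1+|X|)^3}\le C\left(1+s^{-1}h^2\zeta^{-3}\right).$$

This proves (18).

Next we compare the two evolutions. We have $P^0_\tau\varphi(z)=\langle\varphi(Q_\tau z)\rangle$, where the transfer matrix $Q_\tau$ has determinant one and finite moments of all orders. Thus $\varphi_\tau=P_\tau^0r_s^0$ is even and homogeneous of degree $-1$, and it obeys the same derivative bounds as $r^0_s$. By (13), $|(L-\partial_\tau)(\chi\varphi_\tau)|\le Cs^{-3/2}\mathcal E$. Here the derivatives of $\chi$ contribute $O(s^{-3/2}/h)$ on $|z|\le2h$. Duhamel's formula with (12), (17) and (18) therefore gives

$$|P_\tau r_s-\chi P^0_\tau r^0_s|\le C\min\left(1+\zeta^{-1},\ s^{-3/2}\mathcal E\right).\tag{20}$$

At $z=(0,p)$ with $2h\le|p|\le1$, the right side is at most $C|p|^{-1}\min(1,s^{-3/2}\delta)$, where $\delta=|p|+h/|p|$. Its integral over $s$ is at most $C|p|^{-1}\delta^{2/3}$.

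It remains to identify the leading term. The linear process satisfies Hörmander's bracket condition away from the origin, so it has a smooth, rapidly decreasing density for $t>0$ [10]. By (16), and because $\tilde m^0_t(0,1)=0$,

$$\int_0^t(P^0_{t-s}r_s^0)(0,1)\,ds=\lim_{s\to0}\,(P^0_{t-s}\tilde m_s^0)(0,1).$$

The limit is the density at zero of $Q_{22}+bQ_{12}$. Reversing the noise in time exchanges $Q_{11}$ and $Q_{22}$ and leaves $Q_{12}$ unchanged. The limit is therefore $\rho_b(t)$, and (15) gives (5).

Integrating (5) over $\kappa$ gives (4), provided the other wave numbers contribute $O(1)$. For $|p|\le2h$ this follows from (12) and (17). For a starting point $(0,p)$ with $|p|\ge1$, the value of $K$ after time $\tau$ has mean $(1+\beta\tau)p$. Its variance is bounded, because the jumps have a bounded variance rate. Chebyshev's inequality gives $P_\tau(1+|K|)^{-3}\le Cp^{-2}$. Hölder's inequality with (12) and (17) then gives $|P_\tau r_s|\le C|p|^{-4/3}$, which is integrable. This completes the proof of (4).

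We turn to the closed form. We use the Riccati variable $R=p/u$, as in the theory of caustics [2] and of generalized Lyapunov exponents [11]. Let $Y(R,\lambda)$ solve

$$Y''=(R^4+2\lambda)Y,\qquad Y\sim R^{-1}e^{-R^3/3}\quad(R\to+\infty).$$

As $R\to-\infty$, $Y\sim D(\lambda)|R|^{-1}e^{|R|^3/3}$. The Wronskian of $Y(R)$ and $Y(-R)$ shows that $D=-Y(0)Y'(0)$.

Consider $\varphi(u,p)=|u|^{-1}e^{R^3/3}Y(R)$. Substitution gives $L^0\varphi=\lambda\varphi$ for $u\neq0$. At $u=0$ the limit of $\varphi$ is $1/|p|$ from the side $up>0$ and $D/|p|$ from the side $up<0$. The term $p\,\partial_u\varphi$ picks up this jump, so

$$(\lambda-L^0)\varphi=(D-1)\,\delta(u).$$

No further term sits at the origin, since no distribution of degree $-1$ is supported there. Pairing with the density of $(J,J')$ gives

$$\frac d{dt}\left[e^{-\lambda t}\langle\varphi(J,J')\rangle\right]=-(D-1)\,e^{-\lambda t}\rho_b(t).$$

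Since $|\varphi|\le{\rm const}/|z|$, the average grows at most at a fixed exponential rate. For large $\lambda$, integration over $t$ yields

$$\hat\rho_b(\lambda)=\frac{e^{b^3/3}\,Y(b,\lambda)}{D(\lambda)-1}.\tag{21}$$

The functions $Y'(0,\lambda)$ and $Y(0,\lambda)$ are entire of order less than one [12]. Their zeros are the simple zeros $-E_n$, with $n$ even and odd respectively. At $\lambda=0$ we have $Y=(2R/3\pi)^{1/2}K_{1/6}(R^3/3)$, so $Y(0,0)=6^{-1/3}\Gamma(1/6)/\sqrt\pi$ and $D(0)=2$. Hadamard's factorization gives

$$D=2/\hat f,\qquad -Y'(0,\lambda)=\frac{2}{Y(0,0)\,\hat f_+}.$$

Expanding (21) in powers of $1/D$ gives $\Phi_0$ in (7).

As $b\to\infty$, $b\hat\rho_b\to1/(D-1)$. The Feynman–Kac formula for Brownian motion stopped at $R=0$ shows that $|Y(b,\lambda)/Y(0,\lambda)|$ is at most its value at ${\rm Re}\,\lambda$. On a vertical line $|b\hat\rho_b|$ is therefore dominated by a fixed multiple of the integrable function $|\hat\rho_0|$. Hence $\Phi_b$ converges to the $\Phi_\infty$ of (7), uniformly on bounded intervals.

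Finally we locate the peaks. The only numerical inputs are the published eigenvalues [13],

$$2E_n=1.060362,\ 3.799673,\ 7.455698,\ 11.644746,\ 16.261826,\ 21.238373,$$
$$26.528471,\ 32.098598,\ 37.92300,\ 43.98116,\ 50.25625,\ \dots,$$

and their inverse power sums [14]. For even and odd $n$ respectively, $\sum(2E_n)^{-1}=1.526606,\ 0.763303$ and $\sum(2E_n)^{-2}=0.914738,\ 0.081583$.

The residues of (6) are $E_n\prod_{l\ne n}(1-E_n/E_l)^{-1}$. We multiply out the factors with $l\le10$ and expand the logarithm of the rest in the power sums. Elementary arithmetic gives

$$f_+=0.99968\,e^{-E_0t}-23.081\,e^{-E_2t}+527.4\,e^{-E_4t}-1.21\cdot10^4e^{-E_6t}+\dots,$$

$$f=2.37372\,e^{-E_0t}-65.427\,e^{-E_1t}+1727.7\,e^{-E_2t}-4.394\cdot10^4e^{-E_3t}+1.09\cdot10^6e^{-E_4t}-\dots\tag{22}$$

Consecutive partial sums bracket the true values. To see this, note that the convolution of the first $n$ exponential densities in (6) is a finite sum $\phi(t)$. This sum equals $t^{n-1}$ times a positive mixture of decaying exponentials. If $W$ is the sum of the remaining exponential waiting times, the remainder after $n$ terms is $-\langle\phi(t-W)\mathbf 1_{W>t}\rangle$. Its derivative of order $l<n$ thus has the sign $(-1)^{n-l}$, which alternates with $n$. We also use that $f_+$, $f$ and $tf$ are log-concave, as is any convolution of exponential densities.

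Let $g_+$ and $g$ be the sums over $j\ge1$ in (7). Then $\hat g_+=\hat f_+\hat f/(2-\hat f)$ and $\hat g=\hat f^2/(2-\hat f)$. With $\Lambda=\lambda+E_0$, Bernoulli's inequality gives

$$|\hat f(\lambda+i\eta)|\le\hat f(\lambda)\left(1+\eta^2/\Lambda^2\right)^{-Z/2},\qquad Z=\sum_n\frac{\Lambda^2}{(\lambda+E_n)^2},$$

and likewise for $f_+$. At $\lambda=10$ we have $Z>4$ for $f$ and $Z>2$ for $f_+$. Using $\ln(1+x)\ge x-x^2/2$ for $n>10$, we also have $1/\hat f>6.9\cdot10^9$ and $1/\hat f_+>2.15\cdot10^5$. The Laplace inversion integral then gives, for derivatives of order $l\le2$,

$$|g_+^{(l)}|\le9\cdot10^{-16}(10.54)^l\,e^{10t},\qquad|g^{(l)}|\le2.1\cdot10^{-20}(10.54)^l\,e^{10t}.\tag{23}$$

For the plane wave, (22) gives $f_+'(1.575)>8\cdot10^{-4}$. By log-concavity $f_+$ increases on $(0,1.575]$, and so do its convolutions $g_+$ and $\Phi_0$. On $[1.575,1.9]$ we have $f_+''<-0.1$ and $|g_+'|,|g_+''|<2\cdot10^{-5}$. Since $f_+'(1.578)<-10^{-3}$, this interval contains exactly one maximum. It is nondegenerate, satisfies (8), and has $f_++g_+>0.370$.

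This maximum is global. On $[1.9,3.07]$, $f_+<0.346$ and $g_+<0.02$. For $t\ge3.07$, $f_+<0.197$. Each $f_+*f^{*j}$ contains $j+1$ factors of rate $E_0$, so it is bounded by the maximum of the corresponding gamma density. This gives $g_+\le E_0(\frac12e^{-1}+e^{-2})<0.17$ for all $t$.

For the point source, $(tf)'>10^{-3}$ at $t=3.71$. Because $tf^{*(j+1)}=(j+1)\,(tf)*f^{*j}$, the whole of $\Phi_\infty$ increases on $(0,3.71]$. On $[3.71,3.75]$ we have $(tf)''<-0.4$ and $|(tg)''|<0.2$. At $t=3.75$, $(tf)'<-0.0172$ and $|(tg)'|<0.0165$. This proves the second half of (8).

For the later peak take $\lambda=3$, where $Z>2$ and $1/\hat f>6880$. The inversion integral gives $g(4.6)<0.0093$, so $\Phi_\infty(4.6)<0.95$. The bracketing argument, applied to the first four factors of $f*f$, gives

$$f*f\ge5.634\,(t-5.973)\,e^{-E_0t}+4280\,(t-3.820)\,e^{-E_1t}$$

at $t=7.5$, and so $\Phi_\infty(7.5)>0.97$. Also $\Phi_\infty$ decays exponentially, because $\hat f<2$ for small negative $\lambda$. A further maximum must therefore lie beyond $t=4.6$.

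These values differ from those of caustic counting. The mean distance to the first caustic [2], in units of $x_0$, is

$$2\int_{-\infty}^bdR\int_R^\infty e^{2(R^3-R'^3)/3}\,dR' .$$

This equals $4.18$ for a plane wave and $6.27$ for a point source. The plane-wave peak thus lies at only 38% of the mean caustic distance, which quantifies a remark in Ref. [4]. The ratio $t_{\rm pt}/t_{\rm pl}=2.37\pm0.02$ is independent of the correlation function and differs from the ray ratio $3/2$. In the notation of Ref. [5], $h\propto1/X_c$, and the plane-wave peak tends to $0.72\,z_c$.

The results concern the ensemble-averaged index in the white-noise paraxial model, on an arbitrary but fixed range of distances. The point-source limit is taken after $h\to0$. The resonators of Ref. [4] have $h\approx0.2$–$0.4$, so we claim no quantitative agreement with their fitted prefactors. Equation (5) offers a faster test than (4): at $\kappa=h^{-1/2}$ the spectrum reproduces $\Phi_b$ with an error $O(h^{1/3})$.

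In this Letter we have derived the $\epsilon^{-2/3}$ law of the scintillation peak from the wave equation, with no fitted parameter. The quartic oscillator fixes the whole short-wavelength scintillation curve. It gives the prefactors for plane waves and point sources, and it predicts a second point-source peak.

---

[1] M. A. Topinka *et al.*, Nature **410**, 183 (2001); R. Höhmann *et al.*, Phys. Rev. Lett. **104**, 093901 (2010); A. Patsyk *et al.*, Nature **583**, 60 (2020).

[2] V. A. Kulkarny and B. S. White, Phys. Fluids **25**, 1770 (1982); B. S. White, SIAM J. Appl. Math. **44**, 127 (1984).

[3] L. Kaplan, Phys. Rev. Lett. **89**, 184103 (2002); J. J. Metzger, R. Fleischmann, and T. Geisel, Phys. Rev. Lett. **105**, 020601 (2010).

[4] S. Barkhofen, J. J. Metzger, R. Fleischmann, U. Kuhl, and H.-J. Stöckmann, Phys. Rev. Lett. **111**, 183902 (2013).

[5] J. Garnier, A. Picozzi, and T. Torres, arXiv:2502.07028.

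[6] M. Billings, A. Ji, D. Milir, and O. Rath Spivack, arXiv:2611.37863.

[7] V. I. Shishov, Izv. Vyssh. Uchebn. Zaved. Radiofiz. **14**, 85 (1971); M. V. Berry, J. Phys. A **10**, 2061 (1977).

[8] B. J. Uscinski, Proc. R. Soc. Lond. A **380**, 137 (1982); B. J. Uscinski, C. Macaskill, and T. E. Ewart, J. Acoust. Soc. Am. **74**, 1474 (1983).

[9] J. Garnier and K. Sølna, Arch. Ration. Mech. Anal. **220**, 37 (2016).

[10] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed. (Springer, 2006), Chap. 2.

[11] Y. V. Fyodorov, P. Le Doussal, A. Rosso, and C. Texier, arXiv:1703.10066; A. Comtet, C. Texier, and Y. Tourigny, arXiv:2110.01522.

[12] Y. Sibuya, *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient* (North-Holland, 1975).

[13] F. T. Hioe and E. W. Montroll, J. Math. Phys. **16**, 1945 (1975); P. Okun and K. Burke, arXiv:2007.04762.

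[14] A. Voros, arXiv:math-ph/0005029, Table 1; arXiv:2206.14482.
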